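# A short, classification-free characterization of the 2-fusion system of Aut(G₂(3))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henke and Salati characterized the 2-fusion system of $\mathrm{Aut}(G_2(3))$ by a large subgroup and a 2-local subgroup with quotient $SL_3(2)$. Their proof uses linking localities and the classification of finite simple groups. We give a short proof that uses neither.

## 1. Introduction

Let $\mathcal F$ be a saturated fusion system over a finite 2-group $S$. Following [HS], a subgroup $Q\le S$ is *large* if $C_S(Q)\le Q$ and $N_{\mathcal F}(T)\subseteq N_{\mathcal F}(Q)$ for all $1\ne T\le Z(Q)$. A finite group $M$ has *characteristic 2* if $C_M(O_2(M))\le O_2(M)$. We write $Y_M$ for its largest elementary abelian normal 2-subgroup with $O_2(M/C_M(Y_M))=1$.

**Theorem** ([HS, Theorem 1.5]). *Let $\mathcal F$ be a saturated fusion system over a finite 2-group $S$. Suppose $Q\le S$ is large in $\mathcal F$ and $O_2(N_{\mathcal F}(Q))=Q$. Suppose $M$ is a finite group of characteristic 2 with Sylow 2-subgroup $S$ such that $\mathcal F_S(M)\subseteq\mathcal F$ and, with $V=[Y_M,M]$:*

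1. *$M/O_2(M)\cong SL_3(2)$, and $V$ is a natural module for this group;*
2. *$Y_M\not\le Q$ and $V\le Q$.*

*Then $\mathcal F$ is isomorphic to the 2-fusion system of $\mathrm{Aut}(G_2(3))$.*

### Previous work

The only earlier proof I know is that of Henke and Salati. It adapts the characterization of the group $\mathrm{Aut}(G_2(3))$ by Meierfrankenfeld and Stroth [MS]. It first passes to a linking locality, whose existence rests on Chermak's theorem [Ch], and then has three main parts.

- The order of $S$ is found by eliminating a list of quasisimple groups and modules case by case [HS, §§5.2–5.4]. This uses the odd order theorem, the $Z^*$-theorem, and the assumption that the simple sections of the normalizer of $Q$ are known. The Theorem makes no such assumption, so this step depends on the classification of finite simple groups.
- An amalgam of two 2-local subgroups is identified, using transfer and the Schur multiplier of $SL_3(2)$ [HS, §5.4].
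- A case analysis of essential subgroups shows that the amalgam generates $\mathcal F$ [HS, §5.5].

### What is new

The contribution is a new proof of the full Theorem, with each of the three parts replaced by a direct argument.

- Baer's theorem gives a subgroup $W\cong Q_8\circ Q_8$ of $Q$, and a commutator argument shows that $W=Q$ (§§2–3). No simple group other than $SL_3(2)$ occurs.
- In place of an amalgam we identify one solvable group of order 384 (§4).
- Generation follows by conjugating involutions into $Z(S)$, without determining any essential subgroups (§5).

No result of [HS] or [MS] is used. Largeness is needed only for the subgroups of order 2 in $Z(S)$.

Several ideas do come from those papers. They are the module analysis in Lemma 1(a)–(c), the use of a normal closure of $V$, the Frattini subgroup step in Proposition 6, and the use of an element of order 7 in Lemma 9. As in [HS], we finish by proving uniqueness and checking the example. Studying the intersection of two conjugates of a group like $Q$ is a standard method in the theory of large extraspecial subgroups; see [Ti].

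### Tools

Maps act on the right, $c_g$ is the map $x\mapsto x^g=g^{-1}xg$, and $T^\#=T\setminus\{1\}$. Besides Sylow theory, coprime action and the saturation axioms, we use the following.

- **Alperin's fusion theorem** [AKO, I.3.5]. $\mathcal F$ is generated by the groups $\mathrm{Aut}_{\mathcal F}(E)$ with $C_S(E)\le E\le S$.
- **The model theorem** [AKO, I.5.5 and III.5.10]. If $C_S(Q)\le Q\trianglelefteq S$, then $N_{\mathcal F}(Q)=\mathcal F_S(\tilde C)$ for a finite group $\tilde C$ with Sylow 2-subgroup $S$ and $C_{\tilde C}(Q)\le Q\trianglelefteq\tilde C$.
- **Baer's theorem** [Is, 2.13]. An involution of a finite group $G$ that lies outside $O_2(G)$ inverts an element of odd prime order.
- **Extraspecial groups.** If $U$ is extraspecial and $Z(U)\le T\le U$, then $C_U(C_U(T))=T$. An extraspecial group of order 32 with an elementary abelian subgroup of order 8 is $Q_8\circ Q_8$. Its outer automorphism group is $S_3\wr C_2$, whose normal subgroup of order 9 is transitive on the nine classes of noncentral involutions.

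In §6 we also quote two maximal subgroups of $\mathrm{Aut}(G_2(3))$ from the ATLAS.

## 2. The module $Y$ and the subgroup $W$

Assume the hypotheses of the Theorem throughout §§2–5. Put $R=O_2(M)$ and $Y=Y_M$. The definition of $Y$ gives $Y\le\Omega_1Z(R)$. Since $M/R$ is simple and acts nontrivially on $V$, we have $C_M(V)=C_M(\Omega_1Z(R))=R$. Hence $Y=\Omega_1Z(R)$. Note also that $Z(S)\le Z(R)\cap Z(Q)$.

For an involution $x\in Z(S)$ we have $N_{\mathcal F}(\langle x\rangle)\subseteq N_{\mathcal F}(Q)$. In particular $Q\trianglelefteq S$. Let $\tilde C$ be a model for $N_{\mathcal F}(Q)$. Then $O_2(\tilde C)=Q$, and:

> **(L)** Every $\mathcal F$-morphism that fixes an involution of $Z(S)$ is induced by conjugation in $\tilde C$.

Each computation below takes place in $M$ or in $\tilde C$. In either group, a conjugation map between subgroups of $S$ is an $\mathcal F$-morphism.

**Lemma 1.**

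(a) *$|Y|=16$, and $|C_M(y)/R|=21$ for every $y\in Y\setminus V$.*

(b) *$Z:=\Omega_1Z(S)=\langle z\rangle$ has order 2 and lies in $V$. The group $C_M(z)$ normalizes $Q$, and $QR/R$ is the four-group of transvections of $V$ with centre $Z$.*

(c) *Let $y\in Y\setminus V$. Then $[Q,y]Z=V$, and $[q,y]\notin Z$ for all $q\in Q\setminus R$. In particular $C_Q(y)=C_Q(V)=Q\cap R$.*

(d) *Let $E\le R$. If $\varphi\in\mathrm{Aut}_{\mathcal F}(E)$ fixes an element of $Y\setminus V$ and an element of $V^\#$, then $\varphi$ normalizes $E\cap V$.*

*Proof.* Let $x\in Z(S)$ be an involution and $m\in C_M(x)$. By (L), $c_m|_R$ normalizes $\mathrm{Aut}_Q(R)$. So $m$ normalizes $QC_M(R)=QZ(R)\le S$. Applying (L) to $c_m$ on this subgroup shows that $m$ normalizes $Q$.

We have $Q\not\le R$, since otherwise $Y\le C_S(Q)\le Q$. Thus $Q$ is not normal in $M$, and the previous paragraph gives $C_Y(M)=1$.

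(a) Let $K$ be a subgroup of order 21 in $M/R$; it is maximal. The group $O_7(K)$ has exactly one fixed point on each coset $yV\ne V$ in $Y$. This point is fixed by $K$ but not by $M$. Its orbit therefore has length 8 and is all of $yV$. This proves the second claim. For an involution $s\in M/R$ we get $|Y|\le|C_Y(s)|^2=|C_V(s)|^2=16$. Finally $Y\ne V$ by hypothesis.

(b) By (a), $Z=C_Y(S)=C_V(S)$ has order 2. We have shown that $C_M(z)$ normalizes $Q$. So $QR/R$ is the unique nontrivial normal 2-subgroup of $C_M(z)/R\cong S_4$.

(c) The map $q\mapsto[q,y]Z$ is a homomorphism $Q\to V/Z$. If $q\notin R$ and $[q,y]\in Z=[q,V]$, then $q$ centralizes an element of $yV$, contrary to (a). So the kernel is $Q\cap R$. It has index 4, and the map is onto.

(d) After conjugating in $M$, we may assume that $\varphi$ fixes $z$ and some $y\in Y\setminus V$. By (L), it is induced by an element of $\tilde C$. That element normalizes $[Q,y]Z=V$. ∎

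By (b), every nontrivial normal subgroup of $S$ contains $z$. Put $C=C_{\tilde C}(z)$ and fix $y\in Y\setminus V$.

**Lemma 2.** *There is an element $d\in C$ of order 3, inverted by $y$, such that $W:=VV^d$ satisfies*
$$W\cong Q_8\circ Q_8,\qquad W\cap R=V,\qquad [Q,d]\le W,\qquad C_{W/Z}(d)=1.$$

*Proof.* Since $y\notin Q=O_2(\tilde C)$, it inverts an element $d\in\tilde C$ of odd prime order. Then $d\in\langle y,y^d\rangle$. Both $y$ and $y^d$ centralize $Z(Q)$, because $Z(Q)\le C_Q(V)=C_Q(y)$. So $d\in C$.

The groups $V/Z$ and $V^d/Z$ are central in $Q/Z$. Hence $W\trianglelefteq Q$, and $W/Z$ is elementary abelian of order at most 16. Both $y$ and $y^d$ centralize $Q/W$, so $d$ does too. As $d$ does not centralize $Q$, coprime action gives $W_0/Z:=[W/Z,d]\ne1$.

The fixed spaces of $y$ and $y^d$ on $W_0/Z$ meet trivially, so each has exactly half the dimension. Therefore $|W_0/Z|\in\{4,16\}$ and
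$$C_{W_0/Z}(y)=[W_0/Z,y]\le V/Z.\tag{1}$$

Suppose $|W_0/Z|=4$. Then $d$ is transitive on the three nontrivial cosets of $Z$ in $W_0$, and one of them lies in $V$. So $W_0$ is elementary abelian. Moreover $[W/Z,d]$ and $C_{W/Z}(d)$ are orthogonal for the $d$-invariant commutator form. Thus $W_0\le Z(W)\le C_Q(V)=C_Q(y)$, contradicting (1).

So $W=W_0$ has order 32 and $V\cap V^d=Z$. By (1), $C_W(V)=W\cap R=V$. Hence $Z(W)=V\cap V^d=Z$ and $W\cong Q_8\circ Q_8$. This forces $d$ to have order 3. ∎

Let $A$ be the $S$-invariant subgroup of order 4 in $V$, and put
$$P=N_M(A),\qquad X=C_M(A),\qquad J=AA^d.$$
Then $P/R\cong S_4$ and $X=O_2(P)\le S$, and $P$ induces $S_3$ on $A^\#$.

Since $d$ has order 3 and no nontrivial fixed point on $W/Z$, we have $J=A\cup A^d\cup A^{d^2}$. So $J$ is elementary abelian of order 8, and $J=Z\times[J,d]$. Let $w$ be the involution in $A\cap[J,d]$, and put $f=w^d$. Then
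$$A=\langle z,w\rangle,\qquad f\in X\setminus R,\qquad [w,V^d]\ne1,\qquad f^y=w^{d^{-1}}=fw.\tag{2}$$
Finally, $X$ is a Sylow 2-subgroup of $C_C(w)$, because $C_C(w)=C_C(A)$ is normal in $N_C(A)\ge S$.

## 3. The order of $S$

Put $U=\langle V^C\rangle$. Then $W\le U\le Q$, and $U/Z$ is generated by central involutions of $Q/Z$. So $U'=\Phi(U)=Z$ and $|U:U\cap R|=4$. By Lemma 1(b) and (L), $C_M(z)$ normalizes $U$. We can therefore define, for $v\in A^\#$,
$$U_v=U^m\le P,\qquad\text{where } m\in P \text{ and } z^m=v.$$
The group $P$ permutes $U_z=U$, $U_w$ and $U_{zw}$ as it permutes their indices. Each $U_v$ contains $V$, has $U_v'=\Phi(U_v)=\langle v\rangle$, and interchanges the other two involutions of $A$. Put
$$I=U\cap U_w,\qquad L=\langle U,U_w\rangle.$$
Since $\Phi(I)\le Z\cap\langle w\rangle=1$, the group $I$ is elementary abelian. Hence $V\le I\le R$. It contains $U'$ and $U_w'$, so $I\trianglelefteq L$. As $L$ induces $S_3$ on $A^\#$, it contains all three groups $U_v$, and $I$ is the intersection of any two of them. In particular $I$ and $L$ are normal in $P$.

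**Lemma 3.** *$C_I(U)=Z$, and $N_C(A)$ normalizes $I$.*

*Proof.* The group $C_I(L)$ is normal in $S$ and does not contain $z$, so it is trivial. For $b\in U_w\setminus X$ we have $L=\langle U,b\rangle$ and $|I:C_I(b)|=2$. Hence $|C_I(U)|\le2$, which proves the first claim.

We have $N_C(A)=UC_C(A)$, so it remains to consider $g\in C_C(A)$. Choose $m\in P$ interchanging $z$ and $w$. Transport $c_g|_{U\cap X}$ along $c_m$ to obtain an $\mathcal F$-automorphism of $U_w\cap X$ that fixes $z$. By (L), this automorphism is induced by an element of $C$. So it normalizes $U_w\cap X\cap U=I=I^m$. Hence $g$ normalizes $I$. ∎

For $p\in U_w\cap R$ we have $[f,p]\in I$, since $f$ normalizes $U_w$ and $p$ normalizes $U$. The elements $f$, $[f,p]$ and $f^p=f[f,p]$ all have square 1, so
$$f\text{ commutes with }[f,p]\text{ and with }f^p.\tag{3}$$
Since $[I,U_w]\le V$, we obtain a homomorphism
$$\theta:U_w\cap R\to I/V,\qquad p\mapsto[f,p]V.$$

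**Lemma 4.** *The kernel of $\theta$ is $I$. Moreover $U$ is extraspecial, $C_U(I)=I$, and $|U:I|=|I:Z|$.*

*Proof.* Clearly $I\le\ker\theta$. Let $p\in\ker\theta$. By (3), $[f,p]\in C_V(f)=A$. By (2), some $r\in\{p,py\}$ satisfies $f^r\in fZ$. Thus $r\in R$ normalizes $A^d$. By Lemma 3 it normalizes $I^d$. As $V^d\le I^d\le IW$, we get
$$[V^d,r]\le IW\cap R=I(W\cap R)=I.$$
Also $[V^d,y]\le V\le I$, so $[V^d,p]\le I$. Choose $a\in V^d$ with $w^a=zw$. Then $p^a\in U_{zw}$ and $p^a\in pI\subseteq U_w$. Hence $p^a\in I$, and so $p\in I$.

It follows that
$$|U:I|=|U_w:I|=4\,|U_w\cap R:I|\le4\,|I:V|=|I:Z|=|U:C_U(I)|.$$
The last equality comes from the commutator pairing $U\times I\to Z$ and from $C_I(U)=Z$. Since $I\le C_U(I)$, equality holds throughout and $C_U(I)=I$. Finally $Z(U)=C_I(U)=Z$. ∎

Conjugating in $P$, we see that $U_w$ is also extraspecial, with $C_{U_w}(I)=I$. The next lemma is the main step.

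**Lemma 5.** *If a $C$-conjugate of $w$ centralizes a $C$-conjugate of $V$, then it lies in that conjugate of $V$.*

*Proof.* Suppose instead that $w$ centralizes $V_1=V^g$, where $g\in C$, and that $w\notin V_1$. By Lemma 1(c), $Y_1=Y^g$ lies in $C_C(w)$. By Sylow's theorem we may assume $Y_1\le X$. Fix $y_1\in Y_1\setminus V_1$. It normalizes $I$ and $U_w$.

We first find
$$v\in(V_1\cap I)\setminus Z\quad\text{with}\quad[I,y_1]\le\langle v\rangle.$$
If $V_1\le I$, then $I\le C_Q(V_1)=C_Q(y_1)$, and any $v\in V_1\setminus Z$ will do. Otherwise $I$ does not centralize $V_1$, by Lemma 4. Lemma 1(c) then gives $i\in I$ with $v=[i,y_1]\in(V_1\cap I)\setminus Z$. Now $|V_1:V_1\cap I|=2$, so $C_I(y_1)=C_I(V_1)$ has index 2 in $I$. Hence $[I,y_1]=\langle v\rangle$.

Since $w\notin V_1$, we have $z\notin\langle v,w\rangle$. As $U$ and $U_w$ are extraspecial, there are
$$a\in C_U(V_1)\text{ with }w^a=zw,\qquad b\in C_{U_w}(v)\text{ with }z^b=zw.$$
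The actions of $b$ and $y_1$ on $I$ commute, because $y_1$ fixes $[I,b]=\langle w\rangle$ and $b$ fixes $[I,y_1]\le\langle v\rangle$. So $[b,y_1]\in C_{U_w}(I)=I$. Also $a$ centralizes $y_1$, by Lemma 1(c). Thus $a$ and $b$ normalize $K=I\langle y_1\rangle$, and $[K,a]\le Z$.

Put $k=a^{ba}\in M$. Since $z^{ba}=w$ and $a$ acts nontrivially on $A$, we have
$$[K,k]\le\langle w\rangle,\qquad z^k=zw.$$
So $k$ normalizes $E=\langle y_1,v,z,w\rangle$, fixes one of $y_1,y_1z$, and fixes one of $v,vz$. Moreover $E\le R^g$, because $w\in C_Q(V_1)=(Q\cap R)^g$. Lemma 1(d), transported along $c_g$, shows that $k$ normalizes $E\cap V_1$. Then $zw=z^k\in V_1$, a contradiction. ∎

**Proposition 6.** *$Q=W$, $R=Y$ and $|S|=2^7$.*

*Proof.* Let $p\in U_w\cap R$. Since $p$ commutes with $y$ and $w$, (2) gives $f^{py}=f^pw$. So $f^p$ and $f^pw$ are both $C$-conjugates of $w$.

By (3), $f^p$ centralizes $A^d=\langle z,f\rangle$, which has index 2 in $V^d$. The element $w$ centralizes $A^d$ but not $V^d$. As $|U'|=2$, one of $f^p,f^pw$ centralizes $V^d$. By Lemma 5 it lies in $V^d$. Hence $[f,p]\in W\cap R=V$.

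Thus $\theta$ is trivial. Lemma 4 gives $I=U_w\cap R$ and $|I:Z|=|U:I|=4$. So $|U|=32$ and $U=W$.

Now $[R,U]\le U\cap R=V$. Hence $C_M(R/V)$ is a normal subgroup of $M$ not contained in $R$, and it contains an element $x$ of order 7. By coprime action $R=V\times C_R(x)$. So $\Phi(R)\le C_R(x)$ does not contain $z$, and is therefore trivial. Thus $R=\Omega_1Z(R)=Y$ and $|S|=2^7$. Finally $Q\cap R=V$, so $|Q|=32$ and $Q=W$. ∎

We record two consequences. First, $Z(Q)=Z$, so $C=\tilde C$, and $C/Q$ embeds in $S_3\wr C_2$. An element of order 3 in $C_M(z)$ induces an element of order 3 in $\mathrm{Aut}_C(Q)$ that normalizes $V$. The element $d$ does not normalize $V$. Therefore
$$|C|=2^7\cdot3^2,\qquad C=DS\quad\text{with } Q\le D\trianglelefteq C \text{ and } D/Q\cong C_3\times C_3.\tag{4}$$
In particular $D$ induces every automorphism of order 3 of $Q$, and is transitive on the noncentral involutions of $Q$.

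Second, for $q\in Q\setminus V$, Lemma 1(c) gives $(qy)^2=q^2[q,y]\ne1$. Since $Q=V^dV^{d^2}$, we conclude:
$$\text{the involutions of }QY\setminus Y\text{ lie in }Q\text{ and generate }Q.\tag{5}$$

## 4. The group $P$

For $x\in X\setminus Y$, Lemma 1(a) gives $C_Y(x)=C_V(x)=A$. As $x$ acts on $Y$ as an involution,
$$[Y,x]=C_Y(x)=A\qquad(x\in X\setminus Y).\tag{6}$$
So $Y/A$ is central in $X/A$.

Choose $e\in P$ of order 3 with $z^e=w$ and $w^e=zw$. It centralizes $Y/V$ and $V/A$, hence $Y/A$. It permutes the three nontrivial cosets of $Y$ in $X$ transitively, and one of them contains the involution $f$. Hence $X/A$ is elementary abelian.

Put $B=[X,e]$. Then $X/A=B/A\times Y/A$, $|B|=16$ and $C_B(e)=1$. Also $B\langle e\rangle=O^2(P)$, so $B\trianglelefteq P$. Since $A\le Z(B)$ and $B/A$ is a four-group, $|B'|\le2$. So $B'\le C_B(e)=1$. As $\Phi(B)$ is an $e$-invariant subgroup of $A$, the group $B$ is either elementary abelian or isomorphic to $C_4\times C_4$.

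The elementary abelian case is the one that [HS, §5.4] excludes by an argument of Meierfrankenfeld involving a group of order 180. Here is a direct argument.

**Lemma 7.** *$B\cong C_4\times C_4$.*

*Proof.* Suppose $B$ is elementary abelian. By (6), every involution of $X=BY$ lies in $B$ or in $Y$. So $f\in B$. Since $C_Q(J)=J$, it follows that $J=B\cap Q\trianglelefteq S$.

We have $[Q,C_C(J)]\le C_Q(J)=J$, so $C_C(J)$ is a 2-group by coprime action. It is normalized by $S$ and therefore lies in $S$. Thus
$$C_C(J)=C_X(f)=BC_Y(f)=B.$$
Hence $Q\langle d\rangle$ normalizes $B$.

Write $C_B(d)=\langle z,x\rangle$ with $x\in B\setminus J$. Since $y$ normalizes $C_B(d)$, we have $[x,y]\in Z$. By (6), the map $b\mapsto[b,y]$ is a homomorphism $B\to A$ with kernel $A$. It commutes with $e$, because $y^e\in yA$. So $[x,y]=z$ and $[x^e,y]=w=[f,y]$. This gives $x^e\in fA\subseteq J\setminus Z$.

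The group $Q\langle d\rangle$ is transitive on $J\setminus Z$, so $x^e=w^g$ for some $g\in Q\langle d\rangle$. The automorphism $\gamma=c_ec_gc_e^{-1}\in\mathrm{Aut}_{\mathcal F}(B)$ maps $z$ to $x$ and fixes $zw$. So $\gamma c_d\gamma^{-1}$ fixes $z$. By (L), it normalizes $B\cap Q=J$.

Thus $J\gamma$ is a $d$-invariant group of order 8 containing $x$ and $zw$. But the $\langle d\rangle$-conjugates $zw$, $zf$, $zwf$ of $zw$ generate $J$. So $J\gamma\ge J\langle x\rangle=B$, a contradiction. ∎

**Proposition 8.** *The triple $(P,S,Q)$ is unique up to isomorphism, independently of $\mathcal F$ and $M$.*

*Proof.* Put $N=N_P(\langle e\rangle)$. The Frattini argument and $C_B(e)=1$ give $P=B\rtimes N$, so $|N|=24$. By (6), $C_P(B)=BC_Y(B)=B$. Hence $N$ embeds in $\mathrm{Aut}(B)\cong GL_2(\mathbb Z/4)$, which has order 96.

A Sylow 3-subgroup of $GL_2(\mathbb Z/4)$ acts nontrivially on the kernel of reduction modulo 2, so it is not normal. Its normalizer therefore has order at most 24. Thus $N$ is a full Sylow 3-normalizer in $\mathrm{Aut}(B)$. This determines $P$, and by Sylow's theorem it determines the pair $(P,S)$.

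From $(P,S)$ we recover in turn
$$X=O_2(P),\quad A=Z(X),\quad Y/A=C_{X/A}(O^2(P)),\quad V=[Y,S],\quad QY=C_S(V/Z(S)).$$
Finally (5) recovers $Q$. ∎

## 5. The triple $(P,S,Q)$ determines $\mathcal F$

**Lemma 9.** *$\mathcal F$ is generated by $\mathcal F_S(P)$ and $\mathcal F_S(C)$.*

*Proof.* Let $\mathcal F_0$ be the subsystem they generate. Call an involution $x\in S$ *good* if some $\mathcal F_0$-morphism $C_S(x)\to S$ maps $x$ to $z$. For this it suffices that some such morphism maps $x$ to a good involution.

Clearly $z$ is good. So is $w$, by conjugation with $e^{-1}$ on $C_S(w)=X$. Every noncentral involution of $Q$ is good, since it is $C$-conjugate to $w$ and $X$ is a Sylow 2-subgroup of $C_C(w)$.

Let $x$ be an involution outside $Q\cup Y$. By (5), $x\notin QY$. The two four-subgroups of $S/Y\cong D_8$ are $QY/Y$ and $X/Y$. So $x\in X$ and $C_S(x)\le X$. A power of $e$ conjugates $x$ into $fY$, and hence into $Q$ by (5). Thus $x$ is good.

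The remaining involutions lie in $Y\setminus V$. Suppose that such an $x$ is $\mathcal F$-conjugate to $z$. By the extension axiom, some $\psi\in\mathrm{Hom}_{\mathcal F}(Y,S)$ maps $x$ to $z$. By Lemma 1(a), $Y\psi$ then has an $\mathcal F$-automorphism of order 7 fixing $z$. This contradicts (L) and (4). So every $\mathcal F$-conjugate of $z$ is good.

Now let $C_S(E)\le E\le S$ and $\varphi\in\mathrm{Aut}_{\mathcal F}(E)$. Then $z$ and $z\varphi$ lie in $Z(E)$. So there is $\psi\in\mathrm{Hom}_{\mathcal F_0}(E,S)$ with $z\varphi\psi=z$. By (L), $\varphi\psi$ lies in $\mathcal F_0$, and hence so does $\varphi$. Alperin's fusion theorem completes the proof. ∎

**Lemma 10.** *$\mathcal F_S(C)$ is generated by $\mathrm{Inn}(S)$ and all $\alpha\in\mathrm{Aut}(E)$ with $Q\le E\le S$, $Q\alpha=Q$ and $\alpha^3=1$. In particular it depends only on $(S,Q)$.*

*Proof.* Each morphism of $\mathcal F_S(C)$ is a restriction of some $c_g:E\to S$ with $Q\le E$. By (4), write $g=hs$ with $h\in D$, $h^3=1$ and $s\in S$. Then $[E,h]\le S\cap D=Q$. So $c_h|_E$ is one of the listed automorphisms.

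Conversely, let $\alpha\in\mathrm{Aut}(E)$ be as listed. Choose $h\in D$ with $h^3=1$ inducing $\alpha|_Q$. As $\alpha|_Q$ normalizes $\mathrm{Aut}_E(Q)$, the element $h$ normalizes $EC_C(Q)=E$. Again $[E,h]\le Q$.

The automorphism $\kappa=\alpha c_h^{-1}$ of $E$ is trivial on $Q$. Since $C_E(Q)=Z$, it has the form $x\mapsto x\lambda(xQ)$ for a homomorphism $\lambda:E/Q\to Z$. So $\kappa^2=1$, and $\kappa$ commutes with $c_h$. Therefore $\kappa=\kappa^3=\alpha^3c_h^{-3}=1$, and $\alpha=c_h|_E$. ∎

By Proposition 8 and Lemmas 9 and 10, any two fusion systems satisfying the hypotheses of the Theorem are isomorphic.

## 6. The example

It remains to check that the 2-fusion system of $G=\mathrm{Aut}(G_2(3))$ satisfies the hypotheses. The subgroup $G_0=G_2(3)$ has index 2, and $|G|=2^7\cdot3^6\cdot7\cdot13$. By [At] (see also [Wi, §4.3]), $G$ has maximal subgroups $H$ and $M$ with the following structure:

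- $H$ has shape $2^{1+4}_+.(S_3\times S_3)$, and $H\cap G_0$ has shape $(SL_2(3)\circ SL_2(3)).2$.
- $M_0=M\cap G_0$ has index 2 in $M$ and has shape $2^3{\cdot}SL_3(2)$, with the natural action on $V=O_2(M_0)$.

Both have odd index, so we may assume that they contain a common Sylow 2-subgroup $S$ of $G$. Put $\mathcal F=\mathcal F_S(G)$, $Q=O_2(H)\le G_0$ and $Z=Z(Q)$.

The normal subgroup $C_H(Q)$ of $H$ has no element of order 3, so it equals $Z$. By maximality, $N_G(Z)=H=N_G(Q)$. Hence $Q$ is large in $\mathcal F$. Also $O_2(N_{\mathcal F}(Q))=Q$, because $\mathrm{Out}_{\mathcal F}(Q)\cong S_3\times S_3$ has no nontrivial normal 2-subgroup.

Put $Y=C_M(V)$. Since $M_0/V$ induces all of $\mathrm{Aut}(V)$, we have $M/Y\cong SL_3(2)$, $|Y:V|=2$ and $Y\not\le G_0$. So $Y$ is abelian, and $\Phi(Y)$ is an $M$-invariant subgroup of $V$ of order at most 2. Thus $\Phi(Y)=1$. It follows that $M$ has characteristic 2, that $Y=O_2(M)=Y_M$ and $[Y,M]=V$, and that $Y\not\le Q$.

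Finally, $Z=Z(S)\le V$ and $|S\cap G_0:Q|=2$, so $V\cap Q>Z$. The group $C_M(Z)\le H$ normalizes $V\cap Q$ and is irreducible on $V/Z$. Hence $V\le Q$.

All the hypotheses hold, and the Theorem is proved. ∎
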